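\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathbf{g}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Iterative Belief Centrality without Fixed-Point Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaudhuri, Jackson, Sarangi, and Tzavellas show that a linear-quadratic game on an uncertain network has a unique equilibrium, that it is interior, and that actions are discounted sums of expected walks. We prove all three claims in a few lines, treating complements and substitutes together. Adding the terms of the walk series in pairs shows that its sum is positive, and hence an equilibrium. One inequality excludes any other. The only tool is the geometric series. We also give short proofs of their theorems on symmetry and on the mean and variance of actions, and show that their theorem on monotone propagation needs an additional hypothesis.

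\medskip
\noindent\textbf{JEL Classifications:} C72, D82, D85

\noindent\textbf{Keywords:} Network Games, Incomplete Information, Centrality, Higher-Order Beliefs
\end{abstract}

\section{Introduction}

An agent who sees only part of a network has to forecast the actions of her neighbors, who are forecasting the actions of theirs. \citet{CJST}, henceforth CJST, determine the outcome of this reasoning when payoffs are linear-quadratic. Their central result is that each agent's action is a discounted count of walks, with every step of a walk weighted by the beliefs of the agent who takes it. They call this count \emph{Iterative Belief Centrality}.

Repeated substitution in the first-order conditions quickly produces the formula. The work lies in justifying it. Actions must be nonnegative, so best responses are not linear, and one has to show that an equilibrium exists, is unique, and has no agent at zero. CJST do this in a separate lemma. For complements they invoke a contraction argument. For substitutes they recast the game as a variational inequality, apply a uniqueness theorem based on P-matrices, verify its hypothesis through a theorem on dominant diagonals, and then rule out corners by contradiction.

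In this paper we reverse the order and start from the formula. If $K$ is the matrix of expected spillovers, then
\[
\one+K\one+K^2\one+K^3\one+\cdots=(I+K^2+K^4+\cdots)(\one+K\one).
\]
The matrix $K^2$ is nonnegative under substitutes as well as complements, and $\one+K\one$ is positive. So the series is positive, the constraint is slack there, and the series is an equilibrium. Comparing any other equilibrium with it takes one more line. This proves Theorem~1 and Lemma~2 of CJST together, over their whole parameter range.

The same approach shortens the later results of CJST. Their symmetry theorem follows from uniqueness without any enumeration of walks. Their bounds on the mean and variance of actions follow from covariance inequalities, without path moments or the assumption of Path-wise Positive Assortativity. The proof of the main theorem does not depend on these applications.

\subsection*{Related Literature}

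The link between equilibrium and walk counts under complete information is due to \citet{BCZ}. Our matrix on agent--type pairs is the \emph{interaction structure} of \citet{GM}, with link weights that depend on types. They solve a coordination game with it by a contraction argument. \citet{LMO} obtain generic uniqueness and closed forms for general quadratic games.

The inequality we use for uniqueness is the usual one for diagonally dominant games. See \citet{GabayMoulin} and, for truncated linear best responses, \citet[Lemma~A.2]{BKS}. Positivity of the solution of a linear system such as ours is also classical \citep{Walters,Kaykobad}, and we recall the pairing of terms from that literature. We claim none of these ingredients as new.

The shortest earlier route to the full result that we know combines these sources with CJST. It bounds the Lipschitz constant of the best response, applies Banach's theorem, proves interiority separately for each sign of the interaction, and then expands a Neumann series. Our proof keeps the Lipschitz bound and the series. It replaces both the fixed-point theorem and the case analysis with the identity displayed above. The saving is modest relative to that route and substantial relative to the proof in CJST.

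Our treatment of aggregate behavior uses the fact that monotone beliefs preserve monotone strategies, as do \citet{GGJVY} and \citet{FII}. The latter also relate assortativity to the dispersion of actions.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:equi} states the main theorem. Sections~\ref{sec:sym} and~\ref{sec:hete} contain the applications, and Section~\ref{sec:con} concludes. Proofs are in the Appendix.

\section{Model}
\label{sec:model}

The model and notation are those of CJST.

\subsection{Networks and Payoffs}

Let $N=\{1,\ldots,n\}$ be the set of agents and $\mathcal G_n$ a finite set of networks $\g=[g_{ij}]\in\mathbb R_+^{n\times n}$, possibly weighted and directed. Write $N_i(\g)=\{j:g_{ij}>0\}$, $d_i(\g)=|N_i(\g)|$, and
\[
d^*=\max_{\g\in\mathcal G_n,\ i\in N}\ \sum_j g_{ij}.
\]
Agent $i$ picks $a_i\ge0$ and receives $a_i-\frac c2a_i^2+\lambda a_i\sum_jg_{ij}a_j$, where $c>0$ and $\lambda$ may have either sign. Put $\kappa=\lambda/c$.

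\subsection{Types and Beliefs}

The network is drawn from an arbitrary prior on $\mathcal G_n$. Agent $i$ sees the rows indexed by a set $\mathcal A_i(\g)$ containing $i$, and her type is $t_i(\g)=(\g_k)_{k\in\mathcal A_i(\g)}$. In particular, type $t_i$ knows its own links, which we write $g_{ij}^{t_i}$. Let $T_i$ be the set of types of $i$ that have positive probability, and let $p(t_j\mid t_i)$ be given by Bayes' rule.\footnote{Types of probability zero can be kept and given any beliefs. Theorem~\ref{thm:main} and its proof are unaffected.}

\subsection{Equilibrium}

A profile of strategies $a_i:T_i\to\mathbb R_+$ is an \emph{equilibrium} if, for all $i$ and $t_i$,
\begin{equation}
a_i(t_i)\in\arg\max_{x\ge0}\ x-\frac c2x^2+\lambda x\sum_{j\in N}g_{ij}^{t_i}\sum_{t_j\in T_j}p(t_j\mid t_i)\,a_j(t_j).
\label{eq:equi}
\end{equation}
It is \emph{interior} if all actions are strictly positive.

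\section{Equilibrium Structure}
\label{sec:equi}

For $s\ge1$, the expected weight of walks of length $s$ that start at $(j_0,\tau_0)=(i,t_i)$ is
\begin{equation}
\beta^{(s)}_{i,t_i}=\sum_{j_1,\ldots,j_s\in N}\ \sum_{\tau_1\in T_{j_1},\ldots,\tau_s\in T_{j_s}}\ \prod_{k=1}^s g_{j_{k-1}j_k}^{\tau_{k-1}}\,p(\tau_k\mid\tau_{k-1}).
\label{eq:beta}
\end{equation}

\begin{thm}[CJST, Theorem 1 and Lemma 2]
\label{thm:main}
If $|\lambda|d^*<c$, then there is exactly one equilibrium. It is interior, and for all $i\in N$ and $t_i\in T_i$,
\begin{equation}
a_i(t_i)=c^{-1}\Big(1+\sum_{s=1}^\infty\kappa^s\beta^{(s)}_{i,t_i}\Big).
\label{eq:ibc}
\end{equation}
\end{thm}

The sign of $\lambda$ plays no role in the proof, for a simple economic reason. A substitute of a substitute acts as a complement, so influence that travels an even number of steps is always nonnegative. It is therefore enough that an agent stays active when everyone else takes the stand-alone action $c^{-1}$, and the bound on $\lambda$ guarantees this.

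\begin{rem}
The proof uses only that the step weights in \eqref{eq:beta} form a nonnegative matrix with row sums at most $d^*$. It therefore covers the arbitrary finite information structures of CJST's Section~6, even without a common prior. One replaces the weight $g_{ij}^{t_i}p(t_j\mid t_i)$ by $\E[g_{ij}\,\mathbb I\{j\text{ has type }t_j\}\mid t_i]$.
\end{rem}

\begin{rem}
The strict bound is needed. For two agents joined by a known undirected link of weight $d^*$, there is no equilibrium when $\lambda d^*=c$, and there is a continuum of them when $\lambda d^*=-c$.
\end{rem}

\section{Symmetry and Degree-Based Behavior}
\label{sec:sym}

Call the environment \emph{symmetric of depth $m$} if three conditions hold: $\mathcal G_n$ consists of all simple undirected graphs, isomorphic graphs are equally likely, and $\mathcal A_i(\g)$ is the ball $N_i^m(\g)$ of radius $m$ around $i$. Types $t_i(\g)$ and $t_j(\g')$ are \emph{isomorphic} if some permutation $f$ of $N$ satisfies $f(i)=j$ and $f(N_k(\g))=N_{f(k)}(\g')$ for all $k\in N_i^m(\g)$.

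\begin{thm}[CJST, Theorem 3]
\label{thm:sym}
In a symmetric environment of any depth with $|\lambda|d^*<c$, isomorphic types take the same equilibrium action.
\end{thm}

Relabeling the agents leaves the game unchanged, so it cannot change the unique equilibrium.

At depth $0$, types of equal degree are isomorphic, so the action $a_u$ depends only on the degree $u$. Assume that links occur with positive probability, and let $D$ be the set of positive degrees that occur. For $u,v\in D$ put
\[
\pi_u=\Pr(d_1=u\mid g_{12}=1),\qquad P_{uv}=\Pr(d_2=v\mid d_1=u,\ g_{12}=1).
\]
These are the edge-based degree distribution and the belief transition matrix of CJST. Exchanging agents $1$ and $2$ shows that $\pi P=\pi$. Any type of degree $u$ with a marked neighbor can be relabeled into any other, so each such type assigns probability $P_{uv}$ to that neighbor having degree $v$. Since the equilibrium is interior, its first-order conditions read
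\begin{equation}
a_u=c^{-1}+\kappa u\,(Pa)_u,\qquad u\in D.
\label{eq:degree}
\end{equation}

\section{Monotone Beliefs and Aggregate Outcomes}
\label{sec:hete}

\subsection{The Mean and Variance of Actions}

Consider a symmetric environment of depth $0$ with $|D|\ge2$. Let $d$ be the identity function on $D$, with mean $\bar d$ and variance $\sigma^2$ under $\pi$. The correlation between the degrees at the two ends of a link is $r=\Cov_\pi(d,Pd)/\sigma^2$. The homogeneous benchmark replaces each row of $P$ in \eqref{eq:degree} by $\pi$, which gives $a^H_u=c^{-1}\big(1+\kappa u/(1-\kappa\bar d)\big)$.

Call $P$ \emph{monotone} if it maps nondecreasing functions to nondecreasing functions. This is CJST's Row-Based Dominance condition for kernels. Let $\rho_*$ be the second largest modulus among the eigenvalues of $P$, counted with multiplicity. Let $\xi=\bar d+(d_{\max}-\bar d)\rho_*$, where $d_{\max}\le d^*$ is the largest degree.

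\begin{thm}
\label{thm:agg}
Suppose that $0<\lambda<c/d^*$ and $P$ is monotone. Then $r\ge0$ and
\begin{equation}
\E_\pi a-\E_\pi a^H\ge\frac{\kappa^2\sigma^2r}{c(1-\kappa\bar d)},\qquad
\Var_\pi a-\Var_\pi a^H\ge\frac{2\kappa^4\sigma^4r}{c^2(1-\kappa\bar d)^2}.
\label{eq:gaps}
\end{equation}
If also $\rho_*>0$, then $\gamma=r(1-\kappa\xi)^3$ lies in $(0,1]$ and
\begin{equation}
\E_\pi a-\E_\pi a^H>\frac{\kappa^2\sigma^2\gamma\rho_*}{c(1-\kappa\xi)^3},\qquad
\Var_\pi a-\Var_\pi a^H>\frac{\kappa^4\sigma^4\gamma^2\rho_*^2}{c^2(1-\kappa\xi)^4}.
\label{eq:gamma}
\end{equation}
\end{thm}

Theorem~4 of CJST asserts \eqref{eq:gamma} for some $\gamma\in(0,1]$. It assumes a positive spectrum, which implies $\rho_*>0$, and Path-wise Positive Assortativity, which we do not need. Our $\gamma$ depends on $\kappa$, as their statement permits, and is not the constant named in their proof.

\subsection{Monotone Propagation: An Example}

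Let $\mathcal A_i(\g)=\{i\}$ and allow any prior. In this generality, \emph{Row-Based Dominance} says that $\E[\Phi\mid t_i']\ge\E[\Phi\mid t_i]$ whenever $t_i'$ has higher degree than $t_i$ and $\Phi$ is a nondecreasing function of the other agents' degrees. Theorem~2 of CJST concludes, for $\lambda>0$, that
\begin{equation}
\E[a_j\mid t_i']\ge\E[a_j\mid t_i]
\label{eq:mono}
\end{equation}
whenever $j$ is the end of a path from $i$ whose links have positive probability given $t_i$.

As stated, this can fail. Take $n=5$, $c=1$, $\lambda=1/3$, and let $\mathcal G_n$ consist of two equally likely undirected graphs,
\[
\g=\{12,\,23\},\qquad \g'=\{14,\,23,\,25,\,35\}.
\]
Here $\lambda d^*=2/3$, and every agent's own row reveals the network. The degree vectors are $(1,2,1,0,0)\le(1,2,2,1,2)$, so Row-Based Dominance holds. Agent $3$ has higher degree in $\g'$, and $3,2,1$ is a path in $\g$. Yet agent $1$ plays $12/7$ in $\g$, where she is an end of a three-agent path, and only $3/2$ in $\g'$, where she belongs to an isolated pair.

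The difficulty is that actions need not be functions of degree. Symmetry removes it.

\begin{prop}
\label{prop:mono}
In a symmetric environment of depth $0$ with $0<\lambda<c/d^*$, Row-Based Dominance implies \eqref{eq:mono} for every $j$ whenever $t_i'$ has higher degree than $t_i$.
\end{prop}

\section{Concluding Remarks}
\label{sec:con}

The walk series does more than describe an equilibrium whose existence has been established by other means. Read two terms at a time, it also proves that the equilibrium exists and is interior. The argument needs all spillovers to share one sign, as they do in CJST. When some links are complements and others are substitutes, the uniqueness inequality still applies, but the series need not be positive.

\section*{Appendix A. Proofs of Theorems}

\subsection*{Proof of Theorem \ref{thm:main}}

View profiles as vectors indexed by the finite set $S$ of pairs $(i,t_i)$, with the maximum norm. Inequalities and positive parts are taken entrywise. Define
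\[
W_{(i,t_i),(j,t_j)}=g_{ij}^{t_i}\,p(t_j\mid t_i),\qquad K=\kappa W,\qquad q=|\kappa|d^*<1,\qquad e=c^{-1}\one.
\]
The matrix $W$ is nonnegative with row sums at most $d^*$. Hence $K^2\ge0$, and $\|Kv\|\le q\|v\|$ for all $v$.

The objective in \eqref{eq:equi} equals $c(xz-x^2/2)$, where $z$ is the $(i,t_i)$ entry of $e+Ka$. Its only maximizer over $x\ge0$ is $z^+=\max\{z,0\}$. So $a$ is an equilibrium if and only if
\begin{equation}
a=(e+Ka)^+.
\label{eq:fix}
\end{equation}

Let $a^*=\sum_{s\ge0}K^se$. The series converges because $q<1$, and $a^*=e+Ka^*$. It is the right side of \eqref{eq:ibc}, since \eqref{eq:beta} is the matrix product $W^s\one$ written out. Adding consecutive terms in pairs,
\[
a^*=\sum_{k\ge0}(K^2)^k(e+Ke)\ \ge\ (1-q)e\ >\ 0,
\]
because $e+Ke\ge(1-q)e$ and $K^2\ge0$. Thus $a^*$ solves \eqref{eq:fix} and is interior.

Taking positive parts does not increase distances, so any solution $a$ of \eqref{eq:fix} satisfies
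\[
\|a-a^*\|=\|(e+Ka)^+-(e+Ka^*)^+\|\le q\,\|a-a^*\|.
\]
Hence $a=a^*$. \qed

\subsection*{Proof of Theorem \ref{thm:sym}}

For a permutation $f$ of $N$, define $f\g$ by $(f\g)_{f(k)f(l)}=g_{kl}$, and let $ft_i$ be the type $t_i$ with every label $k$ changed to $f(k)$. The bijection $\g\mapsto f\g$ preserves the prior. Since $f$ maps $N_i^m(\g)$ onto $N_{f(i)}^m(f\g)$, agent $i$ has type $t_i$ in $\g$ exactly when $f(i)$ has type $ft_i$ in $f\g$. So $(i,t_i)\mapsto(f(i),ft_i)$ is a permutation of $S$ that preserves links and conditional probabilities, and hence $W$. It therefore maps solutions of \eqref{eq:fix} to solutions. By uniqueness, $a_{f(i)}(ft_i)=a_i(t_i)$.

Now let $f$ be an isomorphism from $t_i=t_i(\g)$ to $t_j=t_j(\g')$. Then $f\g$ and $\g'$ have the same rows on $N_j^m(f\g)$. The rows on a ball determine the ball of the next radius, so by induction on the radius $N_j^m(f\g)=N_j^m(\g')$. Thus $t_j=t_j(f\g)=ft_i$, and $a_j(t_j)=a_i(t_i)$. \qed

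\subsection*{Proof of Theorem \ref{thm:agg}}

All moments are taken under $\pi$, and products of functions on $D$ are pointwise. We use Chebyshev's inequality: for nondecreasing $F$ and $G$,
\begin{equation}
\Cov(F,G)=\tfrac12\sum_{u,v}\pi_u\pi_v(F_u-F_v)(G_u-G_v)\ge0.
\label{eq:cheb}
\end{equation}
In particular $r\ge0$. For fixed $\kappa$, actions are proportional to $c^{-1}$, so we may take $c=1$. With $h=(1-\kappa\bar d)^{-1}$, we have $\E a^H=h$ and $\Var a^H=\kappa^2\sigma^2h^2$.

\medskip\noindent\textbf{Monotonicity.}
The map $v\mapsto\kappa d\,Pv$ has norm below one and preserves the class of nonnegative nondecreasing functions. Iterating \eqref{eq:degree} therefore gives $a=1+\kappa d+w$ with $w$ in this class. Put $y=Pa=1+\kappa Pd+Pw$. Then $y$ is nondecreasing, $\E y=\E a$, and $a=1+\kappa dy$.

\medskip\noindent\textbf{Mean.}
Taking expectations gives $\E a=1+\kappa\bar d\,\E a+\kappa\Cov(d,y)$. Since $\Cov(d,Pw)\ge0$,
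\[
\E a-h=\kappa h\Cov(d,y)\ge\kappa^2\sigma^2rh.
\]

\noindent\textbf{Variance.}
The quadratic $\varphi(u)=u(u-\bar d)-\sigma^2$ has $\E\varphi(d)=0$. On $[0,\infty)$ it changes sign once, from negative to positive. As $y$ is nondecreasing, some constant $y_0$ satisfies $\varphi(u)(y_u-y_0)\ge0$ for all $u\in D$. So $\E[\varphi(d)y]\ge0$, and
\[
\Cov(d,a)=\kappa\,\E[d(d-\bar d)y]\ge\kappa\sigma^2\,\E a.
\]
By Cauchy--Schwarz, $\Var a\ge\kappa^2\sigma^2(\E a)^2$. Therefore
\[
\Var a-\Var a^H\ge\kappa^2\sigma^2(\E a+h)(\E a-h)\ge2\kappa^4\sigma^4rh^2,
\]
which completes the proof of \eqref{eq:gaps}.

\medskip\noindent\textbf{Strict bounds.}
If $r=0$, then $Pd$ is constant by \eqref{eq:cheb}. But $Pd=\sum_{k\ge1}P\,\mathbb I\{d\ge k\}$ is a sum of nondecreasing functions, so each of them is constant. All rows of $P$ then coincide, and $\rho_*=0$. Hence $\rho_*>0$ implies $0<r\le1$. Also $0<\kappa\xi\le\kappa d^*<1$, so $\gamma\in(0,1]$. Since $\rho_*\le1$, the right sides of \eqref{eq:gamma} are at most $\kappa^2\sigma^2r$ and $\kappa^4\sigma^4r$. These are strictly below the right sides of \eqref{eq:gaps}, because $h>1$. \qed

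\subsection*{Proof of Proposition \ref{prop:mono}}

Let $u<u'$ lie in $D$ and let $F$ be nondecreasing. By symmetry, agent $1$ has types of degrees $u$ and $u'$ that are both linked to agent $2$. Row-Based Dominance for these types, with $\Phi=F(d_2)$, gives $(PF)_u\le(PF)_{u'}$. So $P$ is monotone. By the monotonicity step above, $a_u$ is nondecreasing on $D$ and at least $c^{-1}$, which is the action at degree $0$. This is \eqref{eq:mono} for $j=i$. For $j\ne i$, apply Row-Based Dominance with $\Phi$ equal to the action of $j$. \qed

\end{document}
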